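# The Anomaly flow on nilmanifolds: a short proof by dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pujia and Ugarte proved that on a six-dimensional 2-step nilmanifold with $b_1\ge4$ the invariant Anomaly flow only rescales the horizontal part of the metric. For a flat bundle, they showed that the scale satisfies $s'=K_1+K_2/s^2$. Their proof computes the full curvature of every Gauduchon connection. We give a proof that computes no connection or curvature coefficient and uses no classification. It rests on the dilations $\delta_\lambda$ of the Lie algebra: $\lambda=-1$ gives the shape of the solution, and $\lambda>0$ gives the ODE.

## 1. The theorem

Let $G$ be a simply connected 2-step nilpotent Lie group of dimension 6, with Lie algebra $\mathfrak g$ and a lattice $\Gamma$. Let $X=(\Gamma\backslash G,J)$, where $J$ is an invariant complex structure, and assume $b_1(X)\ge4$. By Nomizu's theorem [N], $b_1(X)=6-\dim\mathfrak g'$, where $\mathfrak g'=[\mathfrak g,\mathfrak g]$. So $\mathfrak g'$ is central and has dimension 1 or 2.

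All metrics and forms are invariant. We regard them as left-invariant tensors on $G$, or as tensors on $\mathfrak g$.

Fix a nonzero $(3,0)$-form $\Psi$ and numbers $\alpha',\tau\in\mathbb R$. The Gauduchon connection [G] of a Hermitian metric $\omega$ is
$$\nabla^\tau=\tfrac{1+\tau}2\nabla^{\rm Chern}+\tfrac{1-\tau}2\nabla^{\rm Bismut}.$$
If $R$ is its curvature, put
$$P^\tau(\omega)=\operatorname{Tr}(R\wedge R),\qquad \Phi(\omega)=\|\Psi\|_\omega\,\omega^2 .$$
We use the normalization of [PU], namely $\operatorname{Tr}=-\frac12\operatorname{tr}$ on the real tangent bundle. The Anomaly flow [PPZ1], for $\omega_t$ and a metric $H_t$ on a holomorphic bundle $E$ with curvature $A_t$, is
$$\partial_t\Phi(\omega_t)=i\partial\bar\partial\omega_t-\frac{\alpha'}4\Big(P^\tau(\omega_t)-\operatorname{Tr}(A_t\wedge A_t)\Big),\qquad H_t^{-1}\partial_tH_t=\frac{\omega_t^2\wedge A_t}{\omega_t^3}.\tag{1}$$
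The flow with flat bundle is
$$\partial_t\Phi(\omega_t)=i\partial\bar\partial\omega_t-\frac{\alpha'}4P^\tau(\omega_t).\tag{2}$$

The closed $(1,0)$-forms form a two-dimensional space (see §2.1). Let $\zeta^1,\zeta^2$ be any basis of it, and write $\zeta^{1\bar2}=\zeta^1\wedge\bar\zeta^2$, and so on. For the flow (1), Pujia and Ugarte make the standing assumption [PU, Assumption 3.1] that
$$\operatorname{Tr}(A_t\wedge A_t)\ \text{ is a multiple of }\ \zeta^{12\bar1\bar2}\ \text{ for all }t.\tag{$*$}$$

**Theorem.** *Let $\omega_0$ be any invariant Hermitian metric on $X$. There are a $(1,0)$-coframe $\zeta^1,\zeta^2,\zeta^3$ and constants $a,c>0$ and $b\in\mathbb C$, depending on $\omega_0$, with the following properties.*

**(a)** *Every invariant solution starting at $\omega_0$, either of (2) or of (1) under $(*)$, has the form*
$$\omega_t=\frac i2\,r(t)^2\big(\zeta^{1\bar1}+a\,\zeta^{2\bar2}+b\,\zeta^{1\bar2}+\bar b\,\zeta^{2\bar1}\big)+\frac i2\,c\,\zeta^{3\bar3}.$$

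**(b)** *There are real constants $K_1=K_1(\omega_0)$ and $K_2=K_2(\omega_0,\alpha',\tau)$ such that a family of this form solves (2) if and only if*
$$\frac d{dt}\,r(t)^2=K_1+\frac{K_2}{r(t)^4}.$$

**(c)** *Condition $(*)$ holds automatically when $E=T^{1,0}X$ and $A_t$ is the curvature of any Gauduchon connection of any invariant metric $H_t$.*

### Previous work

Parts (a) and (b), for non-parallelizable $J$, are the main theorem of Pujia and Ugarte [PU]. Theirs is the only proof I know. It starts from the normal forms of [U] and builds an adapted real frame for a general metric. It then lists all connection forms and, over several pages, all curvature forms, and sums them to get $P^\tau$ [PU, Proposition 2.3 and Appendix A]. Finally it solves the equations for the metric coefficients.

The parallelizable case was studied in [PPZ3]. Later work on almost abelian groups [FP, P] also proceeds by explicit computation.

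### What is new

The contribution is the proof. The curvature computation is replaced by a parity argument (Lemma 2) and a scaling identity (§2.4). This proof also gives (c), and it does not require $J$ to be non-parallelizable. In [PU], condition $(*)$ is verified only for diagonal metrics and a subfamily of the complex structures.

The other ingredients are known, and we include their short proofs. The centrality argument in Lemma 1 appears in Barberis [B]. Lemma 3 is a standard variant of an observation of Michelsohn [M]. The metrics $\chi_s$ below are the constant case of the Fu–Yau ansatz [FY], and identity (4) appears in [PPZ2, §2.1].

Section 2 is the complete proof of the Theorem. Section 3 deduces the other three theorems stated in the introduction of [PU]. The Appendix evaluates $K_1$ and $K_2$, and nothing else depends on it.

## 2. Proof of the Theorem

### 2.1. The dilations

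**Lemma 1.** *The subspace $\mathfrak z=\mathfrak g'+J\mathfrak g'$ is central and has dimension 2.*

*Proof.* This is clear if $J\mathfrak g'=\mathfrak g'$. Otherwise $\mathfrak g'$ contains no nonzero $J$-invariant subspace, since $\dim\mathfrak g'\le2$. For central $x$, the integrability of $J$ reads $[Jx,Jy]=J[Jx,y]$. So $[Jx,\mathfrak g]$ is a $J$-invariant subspace of $\mathfrak g'$, and is therefore zero. Thus the centre is $J$-invariant and contains $\mathfrak z$.

The dimension of $\mathfrak z$ is 2 or 4. If it were 4, then $\dim\mathfrak g'\le\dim\Lambda^2(\mathfrak g/\mathfrak z)=1$, which forces $\dim\mathfrak z\le 2$. ∎

A $(1,0)$-form is closed exactly when it vanishes on $\mathfrak g'$, or equivalently on $\mathfrak z$. So $\zeta^1,\zeta^2$ form a $(1,0)$-coframe of $\mathfrak g/\mathfrak z$. Consider the line
$$L=\Lambda^4(\mathfrak g/\mathfrak z)^*=\mathbb R\,\zeta^{12\bar1\bar2}\subset\Lambda^4\mathfrak g^*.$$
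It does not depend on any metric.

Given a Hermitian metric $\omega$, let $\mathfrak v=\mathfrak z^\perp$. The splitting $\mathfrak g=\mathfrak v\oplus\mathfrak z$ is $J$-invariant, and
$$d\mathfrak v^*=0,\qquad d\mathfrak z^*\subset\Lambda^2\mathfrak v^*,\qquad \Lambda^4\mathfrak v^*=L.$$
For real $\lambda\neq0$, define the *dilation* $\delta_\lambda$ associated with $\omega$ to be multiplication by $\lambda$ on $\mathfrak v$ and by $\lambda^2$ on $\mathfrak z$. It is an automorphism of $(\mathfrak g,J)$, so it integrates to a holomorphic automorphism of $G$. It need not preserve $\Gamma$, but identities between invariant forms can be checked on $G$.

The Chern and Bismut connections are natural under biholomorphisms. They are also unchanged when the metric is multiplied by a constant $\mu>0$. Hence
$$P^\tau(\mu\,\delta_\lambda^*\omega)=\delta_\lambda^*P^\tau(\omega),\qquad i\partial\bar\partial(\mu\,\delta_\lambda^*\omega)=\mu\,\delta_\lambda^*(i\partial\bar\partial\omega).\tag{3}$$

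### 2.2. The parity argument

**Lemma 2.** *For every invariant Hermitian metric $\omega$ and every $\tau$, the forms $i\partial\bar\partial\omega$ and $P^\tau(\omega)$ lie in $L$.*

*Proof.* Let $\Theta$ be either form. Then $\Theta=d\gamma$ for a real *invariant* 3-form $\gamma$, because
$$i\partial\bar\partial\omega=d\operatorname{Re}(i\bar\partial\omega),\qquad \operatorname{tr}(R\wedge R)=d\operatorname{tr}\big(\theta\wedge d\theta+\tfrac23\,\theta\wedge\theta\wedge\theta\big).$$
The second equality is the Chern–Simons identity [CS]. In it, $\theta$ is the connection matrix in an invariant frame, so its entries are invariant 1-forms.

The involution $\delta_{-1}$ fixes $\omega$, so by (3) it fixes $\Theta$. Replacing $\gamma$ by $\frac12(\gamma+\delta_{-1}^*\gamma)$, we may assume that it fixes $\gamma$. Then every monomial of $\gamma$ has an even number of factors from $\mathfrak v^*$. This number is not zero, since $\Lambda^3\mathfrak z^*=0$. So $\gamma\in\Lambda^2\mathfrak v^*\wedge\mathfrak z^*$, and $d\gamma\in\Lambda^4\mathfrak v^*=L$. ∎

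Applying Lemma 2 to the metric $H_t$ proves **(c)**.

### 2.3. The shape of the solution

**Lemma 3.** *The map $\Phi$ is injective on Hermitian metrics.*

*Proof.* Suppose $\Phi(\omega')=\Phi(\omega)$. Diagonalize $\omega'$ with respect to $\omega$, with eigenvalues $\mu_1,\mu_2,\mu_3>0$ and product $D$. Then $\|\Psi\|_{\omega'}=D^{-1/2}\|\Psi\|_\omega$, so $\mu_j\mu_k=D^{1/2}$ for $j\ne k$. Multiplying the three equations gives $D^2=D^{3/2}$. Hence $D=1$, and every $\mu_j$ equals 1. ∎

From now on, $\mathfrak v$ and $\delta_\lambda$ are those of $\omega_0$. Complete $\zeta^1,\zeta^2$ to a $(1,0)$-coframe, and add a combination of $\zeta^1,\zeta^2$ to $\zeta^3$ so that it vanishes on $\mathfrak v$. This changes neither the structure equations nor $\zeta^{123}$. In particular, a coframe in the normal form used in [PU] stays in that form.

Since $\mathfrak v\perp\mathfrak z$, we can write $\omega_0=s_0\beta+\nu$ with $s_0>0$ and
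$$\beta=\tfrac i2\big(\zeta^{1\bar1}+a\zeta^{2\bar2}+b\zeta^{1\bar2}+\bar b\zeta^{2\bar1}\big),\qquad \nu=\tfrac i2\,c\,\zeta^{3\bar3}.$$
For $s>0$ put $\chi_s=s\beta+\nu$, and let $N=\|\Psi\|_{\chi_1}$. Since $\chi_s^3=s^2\chi_1^3$, we have $\|\Psi\|_{\chi_s}=N/s$. Therefore
$$\Phi(\chi_s)=N\,(s\,\beta^2+2\,\beta\wedge\nu).\tag{4}$$

Let $\omega_t$ be a solution as in (a). By Lemma 2, applied to each $\omega_t$, and by $(*)$, the derivative $\partial_t\Phi(\omega_t)$ lies in the fixed line $L=\mathbb R\beta^2$. Hence
$$\Phi(\omega_t)=N\,\big(s(t)\,\beta^2+2\,\beta\wedge\nu\big)$$
for some real function $s(t)$. Restricting to $\mathfrak v$, where $\nu$ vanishes and $\omega_t$ and $\beta$ are positive, shows that $s(t)>0$. By (4) and Lemma 3, $\omega_t=\chi_{s(t)}$. This proves **(a)**, with $r^2=s$.

### 2.4. The ODE

For $\lambda=s^{-1/2}$ we have $\delta_\lambda^*\chi_1=s^{-1}\beta+s^{-2}\nu$, that is,
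$$\chi_s=s^2\,\delta_\lambda^*\chi_1.\tag{5}$$
On $L$, the map $\delta_\lambda^*$ is multiplication by $\lambda^4=s^{-2}$. So (3) and Lemma 2 give
$$i\partial\bar\partial\chi_s=i\partial\bar\partial\chi_1,\qquad P^\tau(\chi_s)=s^{-2}P^\tau(\chi_1).$$
By Lemma 2 we can define real numbers $K_1,K_2$ by
$$i\partial\bar\partial\chi_1=K_1N\beta^2,\qquad -\tfrac{\alpha'}4P^\tau(\chi_1)=K_2N\beta^2.\tag{6}$$
By (4), equation (2) for $\chi_{s(t)}$ now reads
$$s'\,N\beta^2=(K_1+K_2s^{-2})\,N\beta^2.$$
This proves **(b)** and completes the proof of the Theorem. ∎

## 3. The other theorems of Pujia and Ugarte

**Corollary 1.** *The solutions in (a) preserve the balanced, the pluriclosed and the locally conformally Kähler conditions.*

*Proof.* By (5), $(G,J,\omega_t)$ is holomorphically isometric to a constant multiple of $(G,J,\omega_0)$. ∎

**Corollary 2.** *Let $\omega_t$ be an invariant solution of (2) defined for all $t\ge0$. If $K_1>0$ and $K_1+K_2/r(0)^4>0$, then $(X,(1+t)^{-1}\omega_t)$ converges to a flat 4-torus in the Gromov–Hausdorff sense as $t\to\infty$. Otherwise it converges to a point.*

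*Proof.* The function $s=r^2$ solves an autonomous scalar ODE, so it is monotone. Either it is bounded, or it increases to $\infty$ and then $s'\to K_1$. If $K_1>0$ and $s'(0)>0$, the second case occurs, because $s'\ge\min(K_1,s'(0))$. Hence $s/(1+t)$ tends to $K_1$ under the stated conditions, and to 0 otherwise. When it tends to 0, so does the diameter of $(1+t)^{-1}(s\beta+\nu)$.

Suppose the limit is $K_1>0$. We claim that $\mathfrak z$ is either $\mathfrak g'$ or the centre. If it is neither, the proof of Lemma 1 shows that the centre is $J$-invariant, so it contains a complex line $\mathfrak a\subset\mathfrak v$. The splitting $\mathfrak g=\mathfrak a\oplus\mathfrak a^\perp$ makes $(G,J,\chi_1)$ the product of a flat $\mathbb C$ and a Hermitian surface. Then $i\partial\bar\partial\chi_1$ is pulled back from the surface, so it vanishes on $\mathfrak v$. This contradicts $K_1\ne0$.

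A lattice in $G$ meets the commutator subgroup and the centre in lattices, and projects to lattices in the corresponding quotients [R, Ch. II]. So $X$ fibres over the 4-torus $T=\Gamma\backslash G/\exp\mathfrak z$, with 2-tori as fibres. For the rescaled metric, this is a Riemannian submersion onto $(T,\frac{s}{1+t}\beta)$ whose fibres have diameter $O(t^{-1/2})$. The limit is therefore $(T,K_1\beta)$. ∎

**Corollary 3.** *Suppose that $d\zeta^3=\rho\,\zeta^{12}+\zeta^{1\bar1}+w\,\zeta^{2\bar2}$ for constants $\rho,w$, and let $E$ and $A_t$ be as in (c). If $\omega_0$ and $H_0$ are diagonal in this coframe, then $\omega_t$ and $H_t$ stay diagonal along (1).*

*Proof.* By (a) and (c), $\omega_t$ is diagonal. The substitution
$$(\zeta^1,\zeta^2,\zeta^3)\mapsto(i\zeta^1,-i\zeta^2,\zeta^3)$$
defines an automorphism $f$ of $(\mathfrak g,J)$. Its three eigenvalues are distinct and have modulus 1, so it fixes exactly the diagonal Hermitian metrics. In particular $f^*\omega_t=\omega_t$. By naturality, $f^*H_t$ and $H_t$ solve the same ODE, the second equation of (1), with the same initial value. Hence $f^*H_t=H_t$. ∎

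## Appendix. The values of the constants

The results above do not need the values of $K_1$ and $K_2$. Since [PU, Proposition 2.3] evaluates $P^\tau$ explicitly, we record a closed formula for it. Taking $\omega=\chi_1$ below, so that $V=2\beta^2$, gives the constants through (6).

Write $\omega=\frac i2(\varphi^{1\bar1}+\varphi^{2\bar2}+\varphi^{3\bar3})$ with $\varphi^1,\varphi^2$ closed, and let $V=\varphi^{12\bar1\bar2}$. Repeated indices $j,k$ are summed over $\{1,2\}$. For a $2\times2$ matrix $M$, put $[M]=M_{jk}\varphi^{j\bar k}$. By Lemma 1 and integrability,
$$\eta:=d\varphi^3=\rho\,\varphi^{12}+[B]$$
for some $\rho\in\mathbb C$ and some matrix $B$. Set
$$|B|^2=\operatorname{tr}(BB^*),\qquad m=|\operatorname{tr}B|^2-|B|^2,\qquad Q=\operatorname{Re}\big(\overline{\det B}\,\operatorname{tr}(B^2)\big).$$

**Proposition.** *We have $i\partial\bar\partial\omega=\frac12(|\rho|^2-m)V$ and*
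$$P^\tau(\omega)=\frac{1-\tau}2\Big((3+\tau^2)\,Q+(1-\tau)\,|B|^2\big((1+2\tau)|\rho|^2+m\big)\Big)V.$$

*Proof.* Let $\operatorname{adj}M=(\operatorname{tr}M)I-M$. Then $\overline{[M]}=-[M^*]$ and $[M]\wedge[M']=-\operatorname{tr}(\operatorname{adj}(M)M')\,V$. It follows that
$$2i\partial\bar\partial\omega=|\rho|^2V-[B]\wedge\overline{[B]}=(|\rho|^2-m)V,$$
$$\eta\wedge\bar\eta=(|\rho|^2+m)V,\qquad \bar\eta^2=-2\,\overline{\det B}\;V.$$

Put $p=\frac{1+\tau}2$ and $q=\frac{1-\tau}2$, and let
$$u_1=pB_{1k}\bar\varphi^k+q\rho\,\varphi^2,\qquad u_2=pB_{2k}\bar\varphi^k-q\rho\,\varphi^1.$$
In the dual frame $Z_1,Z_2,Z_3$ of $T^{1,0}X$, the matrix of $\nabla^\tau$ is
$$\theta^j_k=q\,(B_{kj}\bar\varphi^3-\bar B_{jk}\varphi^3),\qquad \theta^3_j=u_j,\qquad\theta^j_3=-\bar u_j,\qquad\theta^3_3=0.$$
Indeed, this matrix is skew-Hermitian and affine in $\tau$, so it suffices to check its torsion $d\varphi+\theta\wedge\varphi$ at $\tau=\pm1$.

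- For $\tau=1$, the components are $-\bar B_{jk}\varphi^{k3}$ ($j=1,2$) and $\rho\varphi^{12}$. They have type $(2,0)$, so this is the Chern connection.
- For $\tau=-1$, the $l$-th component is the contraction of $\bar Z_l$ with the real 3-form $2\operatorname{Re}\big(([B]-\rho\varphi^{12})\wedge\bar\varphi^3\big)$. The torsion is totally skew, so this is the Bismut connection.

In terms of this complex matrix,
$$P^\tau(\omega)=-\operatorname{tr}(d\theta\wedge d\theta)-2\operatorname{tr}(d\theta\wedge\theta\wedge\theta).$$
The only possibly nonzero entries of $d\theta$ are $d\theta^j_k=q(B_{kj}\bar\eta-\bar B_{jk}\eta)$. By Lemma 2 we may restrict to $\mathfrak v$, where $(\theta\wedge\theta)^k_j=-\bar u_k\wedge u_j$. With $W=B_{kj}\,\bar u_k\wedge u_j$, this gives
$$P^\tau(\omega)=2q^2|B|^2\,\eta\wedge\bar\eta-2q^2\operatorname{Re}\big(\operatorname{tr}(B^2)\,\bar\eta^2\big)+4q\operatorname{Re}(\bar\eta\wedge W).$$
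Expanding $W$, we find
$$W^{2,0}=pq\rho|B|^2\varphi^{12},\qquad W^{1,1}=\big[\,p^2B^*B^2-q^2|\rho|^2\operatorname{adj}B\,\big].$$
Since $p-q=\tau$,
$$\bar\eta\wedge W=\big(p^2\,\overline{\det B}\,\operatorname{tr}(B^2)+q\tau|\rho|^2|B|^2\big)V.$$
Substituting, and using $4(p^2+q)=3+\tau^2$, gives the formula. ∎

## References

[B] M. L. Barberis, *Complex structures on two-step nilpotent Lie groups*, arXiv:2508.05885.

[CS] S.-S. Chern, J. Simons, *Characteristic forms and geometric invariants*, Ann. of Math. 99 (1974).

[FP] A. Fino, F. Paradiso, *Balanced Hermitian structures on almost abelian Lie algebras*, arXiv:2011.09992.

[FY] J.-X. Fu, S.-T. Yau, *The theory of superstring with flux on non-Kähler manifolds and the complex Monge–Ampère equation*, J. Differential Geom. 78 (2008).

[G] P. Gauduchon, *Hermitian connections and Dirac operators*, Boll. Un. Mat. Ital. B (7) 11 (1997).

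[M] M. L. Michelsohn, *On the existence of special metrics in complex geometry*, Acta Math. 149 (1982).

[N] K. Nomizu, *On the cohomology of compact homogeneous spaces of nilpotent Lie groups*, Ann. of Math. 59 (1954).

[PPZ1] D. H. Phong, S. Picard, X. Zhang, *Geometric flows and Strominger systems*, Math. Z. 288 (2018).

[PPZ2] D. H. Phong, S. Picard, X. Zhang, *The Anomaly flow and the Fu–Yau equation*, arXiv:1610.02740.

[PPZ3] D. H. Phong, S. Picard, X. Zhang, *The Anomaly flow on unimodular Lie groups*, arXiv:1705.09763.

[P] M. Pujia, *The Hull–Strominger system and the Anomaly flow on a class of solvmanifolds*, arXiv:2103.09854.

[PU] M. Pujia, L. Ugarte, *The Anomaly flow on nilmanifolds*, arXiv:2004.06744.

[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[U] L. Ugarte, *Hermitian structures on six-dimensional nilmanifolds*, Transform. Groups 12 (2007).
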